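# Edgeworth expansions of arbitrary order for linear rank statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the standardized distribution function $\mathscr F_A$ of $\sum_i a_{i\pi(i)}$, where $A$ is an arbitrary real matrix and $\pi$ is a uniform random permutation. For every $r$, the error of the Edgeworth expansion of order $r$ and the $(r+1)$th modulus of smoothness of $\mathscr F_A$ are shown to bound each other, up to a truncated Lyapunov ratio. Schneller obtained the orders one and two under additional conditions on submatrices of $A$. His conjecture that these conditions are superfluous follows.

Under the conditions of van Zwet, we remove the factors $(\log n)^2$ and $n^\epsilon$ from the known remainder terms.

We then go beyond the rate $n^{-3/2}$. For Spearman's statistic we obtain the exact rate $n^{-5/2}$. For van der Waerden, normal and Savage scores, the expansion is valid to every order.

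## Introduction and summary

For a real $n\times n$ matrix $A$ and a uniform random permutation $\pi$ of $\{1,\dots,n\}$, put
$$T_A=\sum_{i=1}^n a_{i\pi(i)} .$$
This is the null distribution of a **linear rank statistic**. The statistic is called **simple** if $a_{ij}=e_id_j$, with regression constants $e_i$ and scores $d_j$. We ask how well the distribution function $\mathscr F_A$ of the standardized statistic is approximated by its Edgeworth expansion $\Psi_r$ of order $r$.

Let $\hat a_{ij}$ be the standardized entries and $L_p=n^{-1}\sum|\hat a_{ij}|^p$. Asymptotic normality goes back to Hoeffding [9], and Bolthausen [3] proved $\|\mathscr F_A-\Phi\|\le CL_3$. Expansions in the two-sample case are due to Bickel and van Zwet [2] and Robinson [14]; see [11] for related urn models. Does [5] reached the remainder $o(n^{-1})$ for simple statistics with smooth scores. Recently, Liu, Liu and Lu [10] obtained skewness-corrected tail probabilities for bounded entries.

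The strongest results known to us for general matrices are those of Schneller [17, 18]. For expansions $e_{1,A}$, $e_{2,A}$ of first and second order he proved
$$\|\mathscr F_A-e_{1,A}\|\le CL_4,\qquad \|\mathscr F_A-e_{2,A}\|\le CL_5 \tag{I}$$
([17], Theorems 3.1.10 and 3.1.13). His hypotheses are smoothness conditions on the distribution functions belonging to all submatrices with up to 8, respectively 16, rows and columns deleted. He conjectured that conditions on $\mathscr F_A$ alone suffice ([17], Remark 3.1.27), and the 2026 version of [18] still lists this as unproved (Remark 2.11(b)). For simple statistics satisfying the conditions of van Zwet [20], he deduced
$$\|\mathscr F_A-e_{1,A}\|\le C(\log n)^2L_4,\qquad \|\mathscr F_A-e_{2,A}\|\le C_\epsilon\, n^{\epsilon}L_5 \tag{II}$$
([17], Theorem 4.3.13). Under extra moment assumptions he could drop the logarithm from the resulting first-order rate.

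Our results are expressed through
$$\Lambda_r=\frac1n\sum_{i,j}|\hat a_{ij}|^{r+2}\min\{1,|\hat a_{ij}|\}\le L_{r+3},$$
which is typically of order $n^{-(r+1)/2}$. Chapter 1 collects some estimates. In Chapter 2 we prove, for every $r$ and every matrix,
$$\Lambda_r+\|\mathscr F_A-\Psi_r\|\ \asymp\ \Lambda_r+\sup_{0\le y\le\Lambda_0}\|\Delta_y^{r+1}\mathscr F_A\| \qquad\text{(cf. Theorem 2.1.1)}, \tag{III}$$
with constants depending only on $r$. This is the analogue for rank statistics of the characterization that Bickel and Robinson [1] found for iid sums. The cases $r=1,2$ prove Schneller's conjecture.

Chapter 3 contains the applications. Van Zwet's conditions give
$$\|\mathscr F_A-\Psi_r\|\le C(\Lambda_r+n^{-3/2})\qquad\text{(cf. Theorem 3.2.3)}, \tag{IV}$$
so both extra factors in (II) disappear. For $a_{ij}=f\big(\frac i{n+1},\frac j{n+1}\big)$, with $\partial_x^p\partial_y^qf\ne0$ near one point and enough moments, we get
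$$\|\mathscr F_A-\Psi_r\|=O\big(n^{-(r+1)/2}+n^{-p-q-1/2}\big)\qquad\text{(cf. Theorem 3.4.1)}. \tag{V}$$
Neither exponent can be improved. The same theorem treats exact and approximating scores.

The proof of (III) combines three earlier ideas:

- Bolthausen [3] creates independence by changing a few values of $\pi$, and Schneller iterates this with blocks of doubling size. Lemma 2.2.1 is a version of their construction for blocks of any size.
- We iterate this lemma in the manner of Tikhomirov [19] to get a differential equation for the characteristic function.
- The remainder in that equation is controlled by a permanent inequality of Roos [15], who used it in [16] to reprove Bolthausen's theorem.

Submatrices enter only through the last step, where no hypothesis on them is needed.

## 0 Notations and preliminary remarks

**a) Functions.** We write $[n]=\{1,\dots,n\}$, $\mathscr P_n$ for the permutations of $[n]$, and $\|G\|=\sup_x|G(x)|$. Further,
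$$\Delta_y^kG(x)=\sum_{j=0}^k(-1)^{k-j}\binom kjG(x+jy),\qquad \omega_k(G,h)=\sup_{0\le y\le h}\|\Delta_y^kG\| .$$
If $S_y$ denotes the shift by $y$, then
$$\Delta^k_{my}=(1+S_y+\dots+S_y^{m-1})^k\Delta_y^k\qquad(m\in\mathbb N). \tag{0.1.1}$$
We use the standard inequalities
$$\omega_k(G,h)\le2^k\|G\|,\qquad \omega_k(G,h)\le h^k\|G^{(k)}\|,\qquad \|\Delta^k_{uh}G\|\le(1+|u|)^k\omega_k(G,h). \tag{0.1.2}$$
The last one follows from (0.1.1) with $m=\lceil|u|\rceil$.

**b) Matrices.** Let $n\ge2$, and let dots denote averages over an index. Put
$$\breve a_{ij}=a_{ij}-a_{i\cdot}-a_{\cdot j}+a_{\cdot\cdot},\qquad \sigma_A^2=\frac1{n-1}\sum_{i,j}\breve a_{ij}^2=\operatorname{Var}T_A .$$
We always assume $\sigma_A>0$ and set $\hat a_{ij}=\breve a_{ij}/\sigma_A$. The standardized statistic is $\mathscr T_A=\sum_i\hat a_{i\pi(i)}$. It has distribution function $\mathscr F_A$, characteristic function $\varphi$ and cumulants $\kappa_j$. With $L_p$ and $\Lambda_r$ as in the introduction, we define
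$$\ell=\Lambda_r^{1/(r+1)},\qquad t_0=\max\Big\{1,\frac1{256\Lambda_0}\Big\},$$
$$b_{ijkl}=\hat a_{ik}-\hat a_{il}-\hat a_{jk}+\hat a_{jl},\qquad Q(t)=\frac1{4n^3}\sum_{i,j,k,l}\sin^2\frac{t\,b_{ijkl}}2 .$$

**c) Expansions.** Define polynomials $P_\nu$ by the formal identity
$$\exp\Big(\sum_{j\ge1}\frac{\kappa_{j+2}}{(j+2)!}w^{j+2}z^j\Big)=\sum_{\nu\ge0}P_\nu(w)z^\nu .$$
The expansion of order $r\in\mathbb N_0$ and its Fourier–Stieltjes transform are
$$\Psi_r=\sum_{\nu=0}^rP_\nu\Big(-\frac d{dx}\Big)\Phi,\qquad \psi_r(t)=e^{-t^2/2}\sum_{\nu=0}^rP_\nu(\mathrm it).$$
Schneller's $e_{1,A}$ and $e_{2,A}$ are $\Psi_1$ and $\Psi_2$ with $\kappa_3,\kappa_4$ replaced by
$$\lambda_{1,A}=\frac1n\sum_{i,j}\hat a_{ij}^3,\qquad \lambda_{2,A}=L_4+\frac3n-\frac3{n^2}\sum_{i,j,k}\big(\hat a_{ij}^2\hat a_{ik}^2+\hat a_{ij}^2\hat a_{kj}^2\big).$$

**d) Constants.** The order $r$ is fixed. Positive constants $c,C$ may change from line to line. In Chapters 1 and 2 they depend only on $r$, unless another dependence is shown. In Chapter 3 they may also depend on the constants and functions in the hypotheses, but never on $n$.

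## 1 Some analytical tools

### 1.1 Elementary properties of the Lyapunov ratios

**1.1.1 Lemma**

a) $L_jL_k\le L_{j+k-2}$ for $j,k\ge2$.

b) $L_j\le\ell^{\,j-2}+\Lambda_r\le1+2\Lambda_r$ for $2\le j\le r+2$.

c) $1/(8\sqrt n)\le\Lambda_0\le\ell$.

d) $\Lambda_r\le L_p$ for all real $p\in[r+2,r+3]$.

**Proof:** Let $\mu$ put mass $\hat a_{ij}^2/n$ at $|\hat a_{ij}|$ for each $(i,j)$. Its total mass is $(n-1)/n\in[\frac12,1]$, and
$$L_p=\int x^{p-2}\,d\mu,\qquad \Lambda_r=\int x^r\min\{1,x\}\,d\mu .$$
Part a) is Hölder's inequality, and d) holds pointwise.

For b), the integral of $x^{j-2}$ over $[0,1]$ is at most $\ell^{\,j-2}$ by Hölder's inequality. The integral over $(1,\infty)$ is at most $\Lambda_r$.

The upper bound in c) follows from Hölder's inequality and $\min\{1,x\}^{r+1}\le x^r\min\{1,x\}$. For the lower bound let $x_0=1/(2\sqrt n)$. Then $\mu[0,x_0]\le nx_0^2=\frac14$, and so $\Lambda_0\ge x_0/4$. $\square$

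### 1.2 Use of an inequality of Roos

**1.2.1 Theorem** (Roos [15], Theorem 1.1)

Let $B=(x_{ik})$ be a real $N\times N$ matrix with $N\ge2$. Then, for all real $t$,
$$|Ee^{\mathrm itT_B}|\le\Big(\frac1{N^2(N-1)^2}\sum_{i\ne j,\ k\ne l}\cos^2\frac{t(x_{ik}-x_{il}-x_{jk}+x_{jl})}2\Big)^{\lfloor N/2\rfloor/2}.$$

Consequences of the following kind also appear in [16] and [12, Appendix A].

**1.2.2 Lemma**

a) If $B$ arises from $\hat A$ by deleting $m\le n-2$ rows and $m$ columns, then $|Ee^{\mathrm itT_B}|\le e^{m-Q(t)}$. In particular, $|\varphi|\le e^{-Q}$.

b) $Q(t)\le t^2/4$. If $\Lambda_0\le1/256$, then $Q(t)\ge t^2/40$ for $|t|\le t_0$.

**Proof:** a) Let $N=n-m$, and let $\Sigma$ be the sum of $\sin^2(tb_{ijkl}/2)$ over the rows and columns of $B$. We use $1-x\le e^{-x}$ and $\lfloor N/2\rfloor\ge(N-1)/2$ in Theorem 1.2.1. This gives the bound $\exp(-\Sigma/(4n^3))$. At most $4mn^3$ quadruples contain a deleted index, so $\Sigma/(4n^3)\ge Q(t)-m$.

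b) The rows and columns of $\hat A$ sum to zero. Hence $\sum b_{ijkl}^2=4n^2(n-1)$, which gives the upper bound.

Next let $g(x)=x^2\min\{1,|x|\}$. Since $g$ increases with $|x|$ and $g(4x)\le64g(x)$, we have $\sum g(b_{ijkl})\le256n^3\Lambda_0$. The inequality $\sin^2(x/2)\ge\frac1{10}(x^2-g(x))$ now yields
$$Q(t)\ge\frac{t^2}{40}\Big(\frac{4(n-1)}n-256\max\{1,|t|\}\Lambda_0\Big)\ge\frac{t^2}{40}\qquad(|t|\le t_0).\qquad\square$$

### 1.3 Two smoothing inequalities

The first is the classical Jackson–Stechkin argument (cf. [4], Chapter 7).

**1.3.1 Lemma**

Let $G$ be bounded and integrable, and let $\tilde G(t)=\int e^{\mathrm itx}G(x)\,dx$. For $k\in\mathbb N$ and $h>0$,
$$\|G\|\le C(k)\Big(\omega_k(G,h)+\int_{|t|\le1/h}|\tilde G(t)|\,dt\Big).$$

**Proof:** Let $v$ be the probability density proportional to $(\sin(u/N)/u)^N$, where $N=2k+2$. It is even, has a finite $k$th absolute moment, and $\tilde v$ vanishes outside $[-1,1]$. Put $G_j(x)=\int G(x+jhu)v(u)\,du$. Integrating the definition of $\Delta^k_{hu}G(x)$ against $v$ gives
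$$|G(x)|\le\int\|\Delta_{hu}^kG\|\,v(u)\,du+\sum_{j=1}^k\binom kj|G_j(x)| .$$
By (0.1.2), the integral is at most $C(k)\omega_k(G,h)$. Each $G_j$ is continuous and integrable. Its Fourier transform $\tilde G(t)\tilde v(jht)$ vanishes for $|t|>1/h$, so Fourier inversion bounds the sum. $\square$

The second is Esseen's inequality ([6], Chapter XVI, Section 3), which in our setting reads
$$\|\mathscr F_A-\Psi_r\|\le\frac1\pi\int_{-t_1}^{t_1}\frac{|\varphi(t)-\psi_r(t)|}{|t|}\,dt+\frac{24\|\Psi_r'\|}{\pi t_1}\qquad(t_1>0). \tag{1.3.2}$$

## 2 Edgeworth expansions for general matrices

### 2.1 Statement of the results

**2.1.1 Theorem**

For every $r\in\mathbb N_0$ there is a constant $C$ such that, for all matrices $A$ with $\sigma_A>0$:

a) $\ \|\mathscr F_A-\Psi_r\|\le C\big(\Lambda_r+\omega_{r+1}(\mathscr F_A,\Lambda_0)\big)$,

b) $\ \omega_{r+1}(\mathscr F_A,\ell)\le C\big(\Lambda_r+\|\mathscr F_A-\Psi_r\|\big)$.

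Since $\Lambda_0\le\ell$, the two parts give (III). For applications we need a bound that can be computed from the entries of $A$.

**2.1.2 Theorem**

For all matrices $A$ with $\sigma_A>0$ and all $t_1\ge1$,
$$\|\mathscr F_A-\Psi_r\|\le C\Big(\Lambda_r+\frac1{t_1}+\int_{t_0}^{t_1}e^{-Q(t)}\,\frac{dt}t\Big),$$
where the integral is zero if $t_1\le t_0$.

As in [17], let $D_A=L_4^{1/2}$ and $E_A=L_5^{1/3}$.

**2.1.3 Corollary**

a) $\|\Psi_r-e_{r,A}\|\le C\Lambda_r$ for $r=1,2$. So both theorems also hold for $e_{1,A}$ and $e_{2,A}$.

b) If $\|\Delta_y^2\mathscr F_A\|\le\mathcal C_1(D_A^2+y^2)$ for $0\le y\le D_A$, then $\|\mathscr F_A-e_{1,A}\|\le C(\mathcal C_1+1)D_A^2$.

c) If $\|\Delta_y^3\mathscr F_A\|\le\mathcal C_2(E_A^3+y^3)$ for $0\le y\le E_A$, then $\|\mathscr F_A-e_{2,A}\|\le C(\mathcal C_2+1)E_A^3$.

**2.1.4 Remarks**

a) The hypothesis in b) is condition (3.1.11) of [17] for the single matrix $\hat A$. The hypothesis in c) follows from condition (3.1.14) of [17] for $\hat A$, because third differences annihilate quadratic polynomials. This proves Schneller's conjecture. His further condition (3.1.15) is not needed at all.

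b) For $r=0$ and $t_1=t_0$, Theorem 2.1.2 gives $\|\mathscr F_A-\Phi\|\le C\Lambda_0$. This is the known truncated form of Bolthausen's theorem (cf. [8, 16]).

### 2.2 Construction of random permutations

In Sections 2.2 and 2.3 we assume $A=\hat A$. Let $\rho$ and $\gamma$ be independent and uniform on $\mathscr P_n$. For $\tau\in\mathscr P_n$ put
$$W_\tau=\sum_{k=1}^na_{\rho(k),\gamma\tau(k)}=\sum_{i=1}^na_{i,\gamma\tau\rho^{-1}(i)},\qquad W=W_{\mathrm{id}} .$$
Then $W$ is distributed as $\mathscr T_A$. Let $\mathcal G_m$ be the $\sigma$-field generated by $\rho(k),\gamma(k)$, $k\le m$. We regard $\mathscr P_{2m}$ as the set of permutations of $[n]$ that fix every $k>2m$.

**2.2.1 Lemma**

Let $2m\le n$. There are probability weights $w_m$ on $\mathscr P_{2m}$ such that, for every $\mathcal G_m$-measurable $X$ and every function $f$,
$$\sum_{\tau\in\mathscr P_{2m}}w_m(\tau)\,E\big(Xf(W_\tau)\big)=E(X)\,E\big(f(W)\big).$$

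**Proof:** For fixed $\rho$ and $\gamma$, the permutation $\gamma\tau\rho^{-1}$ runs through $\mathscr P_n$ as $\tau$ does. Therefore
$$\frac1{n!}\sum_{\tau\in\mathscr P_n}E\big(Xf(W_\tau)\big)=E(X)\,E\big(f(W)\big).$$

Let $\mathscr H$ be the group of permutations fixing $1,\dots,m$, and let $g,h\in\mathscr H$. Replacing $(\rho,\gamma)$ by $(\rho h^{-1},\gamma g)$ changes neither the joint law nor $X$, and it turns $W_\tau$ into $W_{g\tau h}$. So $E(Xf(W_\tau))$ depends only on the double coset $\mathscr H\tau\mathscr H$.

Every double coset meets $\mathscr P_{2m}$. Indeed, $\tau([m])\setminus[m]$ has at most $m$ elements, so some $g\in\mathscr H$ satisfies $g\tau([m])\subset[2m]$. Extend the restriction of $g\tau$ to $[m]$ to some $\tau'\in\mathscr P_{2m}$. Then $h=(g\tau)^{-1}\tau'$ lies in $\mathscr H$, and $\tau'=g\tau h$.

Choose one representative in $\mathscr P_{2m}$ from each double coset, and give it the weight $|\mathscr H\tau\mathscr H|/n!$. $\square$

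For $\tau\in\mathscr P_{2m}$, the difference $W_\tau-W$ is $\mathcal G_{2m}$-measurable. Hence so is
$$U_m(t)=\sum_{\tau\in\mathscr P_{2m}}w_m(\tau)\big(1-e^{\mathrm it(W_\tau-W)}\big).$$
Lemma 2.2.1 with $f(x)=e^{\mathrm itx}$ becomes
$$E\big(Xe^{\mathrm itW}\big)=E(X)\,\varphi(t)+E\big(XU_m(t)e^{\mathrm itW}\big). \tag{2.2.2}$$
The last term has the same form as the left-hand side, with $2m$ in place of $m$. So the identity can be iterated.

### 2.3 The central step

Let $\Gamma(t)=\sum_{j=2}^{r+2}\kappa_j(\mathrm it)^j/j!$.

**2.3.1 Proposition**

a) If $n\ge2^{r+3}$, then for all real $t$,
$$|\varphi'(t)-\Gamma'(t)\varphi(t)|\le C\Lambda_r|t|^{r+1}(1+|t|)e^{-Q(t)} .$$

b) $|\kappa_j|\le C(j)L_j$ for all $j\ge2$ and all $n$.

For bounded entries, cumulant bounds of this kind are also accessible through Féray's weighted dependency graphs [7].

**Proof:** Let $n\ge2^{r+3}$ and $M=2^{r+2}$. Define
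$$X_0=n\,a_{\rho(1),\gamma(1)},\qquad X_{k+1}(t)=X_k(t)\,U_{2^k}(t)\quad(0\le k\le r+1).$$
Then $X_k(t)$ is $\mathcal G_{2^k}$-measurable. By symmetry, $-\mathrm i\varphi'(t)=E(We^{\mathrm itW})=E(X_0e^{\mathrm itW})$. Applying (2.2.2) $r+2$ times gives
$$-\mathrm i\varphi'(t)=H(t)\varphi(t)+R(t), \tag{2.3.2}$$
where
$$H(t)=\sum_{k=0}^{r+1}EX_k(t),\qquad R(t)=E\big(X_{r+2}(t)e^{\mathrm itW}\big).$$

Let $Y=\max_{k,l\le M}|a_{\rho(k),\gamma(l)}|$. Each pair $(\rho(k),\gamma(l))$ is uniform on $[n]^2$. So $nEg(Y)\le M^2n^{-1}\sum g(|a_{ij}|)$ for every $g\ge0$. In particular,
$$nE(Y^j)\le CL_j,\qquad nE\big(Y^{r+2}\min\{1,|t|Y\}\big)\le C(1+|t|)\Lambda_r . \tag{2.3.3}$$
For $2m\le M$ and $\tau\in\mathscr P_{2m}$ we have $|W_\tau-W|\le2MY$. Consequently,
$$|U_m(t)|\le2M\min\{1,|t|Y\},\qquad |U_m^{(j)}(t)|\le2(2MY)^j\quad(j\ge0). \tag{2.3.4}$$

*The estimate of $R$.* Given $\mathcal G_M$, the variable $W$ is distributed as a constant plus $T_B$. Here $B$ arises from $A$ by deleting the rows $\rho(1),\dots,\rho(M)$ and the columns $\gamma(1),\dots,\gamma(M)$. Lemma 1.2.2 a), (2.3.4) and (2.3.3) give
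$$|R(t)|\le e^{M-Q(t)}E|X_{r+2}(t)|\le C\Lambda_r|t|^{r+1}(1+|t|)e^{-Q(t)} . \tag{2.3.5}$$

*The estimate of $H$.* By the Leibniz rule and (2.3.4), $|X_k^{(j)}(t)|\le CnY^{j+1}$ for $j\le r+2$ and all $t$. Using this for $j=r+1$ and $j=r+2$, we get
$$|X_k^{(r+1)}(t)-X_k^{(r+1)}(0)|\le CnY^{r+2}\min\{1,|t|Y\}.$$
Let $H_0$ be the Taylor polynomial of $H$ at $0$ of degree $r+1$. By (2.3.3),
$$|H^{(r+1)}(0)|\le CL_{r+2},\qquad |H(t)-H_0(t)|\le C\Lambda_r|t|^{r+1}(1+|t|). \tag{2.3.6}$$

*The identification of $H_0$.* For fixed $A$, (2.3.4) shows that $R(t)=O(|t|^{r+2})$ as $t\to0$. By (2.3.2), the functions $H$ and $-\mathrm i\varphi'/\varphi$ therefore have the same Taylor polynomial of degree $r+1$. This means that $H_0=-\mathrm i\Gamma'$.

Part a) now follows from (2.3.2), (2.3.5), (2.3.6) and $|\varphi|\le e^{-Q}$.

We also obtain $|\kappa_{r+2}|=|H^{(r+1)}(0)|\le CL_{r+2}$. Taking $r=j-2$ proves b) for $n\ge2^{j+1}$. For smaller $n$, use $|\kappa_j|\le C(j)E|\mathscr T_A|^j\le C(j)n^{j-1}L_j$. $\square$

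### 2.4 Expansion of the characteristic function

For $\nu\ge1$, the coefficients of $P_\nu$ are linear combinations of products $\kappa_{j_1+2}\cdots\kappa_{j_m+2}$ with $j_1+\dots+j_m=\nu$. By Proposition 2.3.1 b) and Lemma 1.1.1 a), b), they are at most $CL_{\nu+2}\le C(1+\Lambda_r)$ in absolute value for $\nu\le r$. Hence
$$\|\Psi_r^{(k)}\|\le C(1+\Lambda_r)\quad(0\le k\le r+1),\qquad |\psi_r(t)|\le C(1+\Lambda_r)e^{-t^2/4}. \tag{2.4.1}$$

The next result corresponds to the classical lemma for independent summands ([13], Chapter VI).

**2.4.2 Proposition**

If $\ell\le2^{-r-8}$, then
$$|\varphi(t)-\psi_r(t)|\le C\Lambda_r|t|^{r+1}e^{-t^2/50}\qquad\text{for }|t|\le t_0 .$$

**Proof:** We may take $t>0$. By Lemma 1.1.1 c), we have $\Lambda_0\le1/256$ and $n\ge2^{r+3}$. So Lemma 1.2.2 b) and Proposition 2.3.1 a) apply.

For $1\le j\le r$ we have $|\kappa_{j+2}|\le CL_{j+2}\le C\ell^{\,j}$. Choose $c_0=c_0(r)\in(0,1/256]$ such that
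$$\sum_{j=1}^r|\kappa_{j+2}|x^j\le\tfrac14\qquad\text{for }0\le x\le2c_0/\ell . \tag{2.4.3}$$
Note that $c_0/\ell\le t_0$.

**Case 1:** $t\le c_0/\ell$. For $0\le u\le t$, (2.4.3) gives $|\Gamma'(u)+u|\le u/4$. Hence $|e^{\Gamma(t)-\Gamma(u)}|\le e^{-(t^2-u^2)/40}$. Since also $Q(u)\ge u^2/40$,
$$|\varphi(t)-e^{\Gamma(t)}|=\Big|\int_0^te^{\Gamma(t)-\Gamma(u)}(\varphi'-\Gamma'\varphi)(u)\,du\Big|\le C\Lambda_rt^{r+2}(1+t)e^{-t^2/40}.$$

It remains to compare $e^\Gamma$ with $\psi_r$. Consider the entire function
$$g(z)=\exp\Big(\sum_{j=1}^r\frac{\kappa_{j+2}}{(j+2)!}(\mathrm it)^{j+2}z^j\Big)=\sum_{\nu\ge0}g_\nu z^\nu .$$
We have $e^{\Gamma(t)}=e^{-t^2/2}g(1)$ and $g_\nu=P_\nu(\mathrm it)$ for $\nu\le r$. On the circle of radius $\varrho=2c_0/(\ell t)\ge2$, (2.4.3) gives $|g|\le e^{t^2/4}$. By Cauchy's estimates,
$$|e^{\Gamma(t)}-\psi_r(t)|\le e^{-t^2/4}\sum_{\nu>r}\varrho^{-\nu}\le C\Lambda_rt^{r+1}e^{-t^2/4}.$$

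**Case 2:** $c_0/\ell\le t\le t_0$. Now $1\le C\Lambda_rt^{r+1}$. Also $|\varphi(t)|+|\psi_r(t)|\le Ce^{-t^2/40}$, by Lemma 1.2.2 and (2.4.1). $\square$

### 2.5 Transition to the distribution function

If $\ell>2^{-r-8}$, then $\Lambda_r\ge c$, and both theorems follow at once from (2.4.1) and (0.1.2). In their proofs we therefore assume $\ell\le2^{-r-8}$. Proposition 2.4.2 then gives
$$\int_{|t|\le t_0}\frac{|\varphi(t)-\psi_r(t)|}{|t|}\,dt\le C\Lambda_r . \tag{2.5.1}$$

**Proof of Theorem 2.1.1:** The function $G=\mathscr F_A-\Psi_r$ is bounded and integrable, and $|\tilde G(t)|=|\varphi(t)-\psi_r(t)|/|t|$. Apply Lemma 1.3.1 with $k=r+1$ and $h=1/t_0=256\Lambda_0$. With (2.5.1) and (0.1.2), this yields
$$\|G\|\le C\big(\Lambda_r+\omega_{r+1}(G,\Lambda_0)\big).$$
By (0.1.2), (2.4.1) and Lemma 1.1.1 c),
$$\omega_{r+1}(\Psi_r,\Lambda_0)\le\omega_{r+1}(\Psi_r,\ell)\le C\ell^{\,r+1}=C\Lambda_r .$$
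This proves a). Part b) follows from $\omega_{r+1}(\mathscr F_A,\ell)\le2^{r+1}\|G\|+\omega_{r+1}(\Psi_r,\ell)$. $\square$

**Proof of Theorem 2.1.2:** In (1.3.2), use (2.5.1) for $|t|\le t_0$. For $|t|>t_0$, use $|\varphi|\le e^{-Q}$ and
$$\int_{t_0}^\infty|\psi_r(t)|\,\frac{dt}t\le Ct_0^{-(r+1)}\le C\Lambda_r .\qquad\square$$

**Proof of Corollary 2.1.3:** By [17], Proposition 3.2.2, we have for $n\ge4$
$$|\kappa_3-\lambda_{1,A}|\le11L_3/n,\qquad |\kappa_4-\lambda_{2,A}|\le336L_4/n .$$
For $n\le3$ the same holds with other constants. This follows from Proposition 2.3.1 b) and the bounds $|\lambda_{1,A}|\le L_3$, $|\lambda_{2,A}|\le19L_4$ ([17], Lemma 3.1.18 d)). Since $L_3^2\le L_4$, we get
$$\|\Psi_r-e_{r,A}\|\le C(L_3+L_{r+2})/n\qquad(r=1,2).$$
Now use Lemma 1.1.1 b), c). If $\Lambda_r>1$, the right-hand side is at most $C\Lambda_r$. If $\Lambda_r\le1$, it is at most $C\ell\cdot\ell^2\le C\Lambda_r$. This proves a).

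Parts b) and c) follow from a) and Theorem 2.1.1 a), because $\Lambda_0\le\Lambda_1^{1/2}\le D_A$ and $\Lambda_0\le\Lambda_2^{1/3}\le E_A$. $\square$

## 3 Applications

### 3.1 Preparations

For bounded $n$, the estimate $\|\mathscr F_A-\Psi_r\|\le C\Lambda_r$ is immediate from (2.4.1) and Lemma 1.1.1 c). We may therefore assume in this chapter that $n$ is large.

**3.1.1 Lemma**

Let $\beta,N>0$ and $t_1\ge1$. If $Q(t)\ge\min\{\beta t^2,N\}$ for $0\le t\le t_1$, then
$$\|\mathscr F_A-\Psi_r\|\le C(r,\beta)\big(\Lambda_r+t_1^{-1}+e^{-N}\log t_1\big).$$

**Proof:** Apply Theorem 2.1.2, and note that $\int_{t_0}^\infty e^{-\beta t^2}\,dt/t\le C(r,\beta)\,t_0^{-(r+1)}\le C(r,\beta)\Lambda_r$. $\square$

We say that $x_1,\dots,x_n$ satisfy **condition $M_s$**, where $s>2$, with constant $K\ge1$ if
$$\frac1n\sum_i(x_i-\bar x)^2\ge\frac1K,\qquad \frac1n\sum_i|x_i-\bar x|^s\le K .$$

**3.1.2 Lemma**

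Under $M_s$ there is a $K_1=K_1(K,s)$ such that at least $n^2/K_1$ pairs $(i,j)$ satisfy $1/K_1\le|x_i-x_j|\le K_1$.

**Proof:** Let $Z=|x_i-x_j|$ for a uniform pair $(i,j)$. Then $EZ^2\ge2/K$ and $EZ^s\le2^sK$. For a large $B=B(K,s)\ge1$, each of the events $\{Z>B\}$ and $\{Z<1/B\}$ contributes at most $1/(2K)$ to $EZ^2$. Hence $B^2P(1/B\le Z\le B)\ge1/K$. Take $K_1=KB^2$. $\square$

### 3.2 The conditions of van Zwet

Let $a_{ij}=e_id_j$, and let $\lambda$ be Lebesgue measure. Consider the following conditions, with $\delta,\zeta>0$:
$$(e_i)\text{ satisfies }M_{s_1}\text{ and }(d_j)\text{ satisfies }M_{s_2}, \tag{3.2.1}$$
$$\lambda\Big(\bigcup_j(d_j-\zeta,d_j+\zeta)\Big)\ge\delta n\zeta . \tag{3.2.2}$$
For $\zeta\ge n^{-3/2}\log n$, these are equivalent to the hypotheses of [17], Theorem 4.3.13 (see Lemma 4.3.6 b) there).

**3.2.3 Theorem**

Assume (3.2.1) and (3.2.2). The constants below do not depend on $\zeta$.

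a) $\ \|\mathscr F_A-\Psi_r\|\le C\big(\Lambda_r+n^{-3/2}+e^{-cn^3\zeta^2}\log n\big)$.

b) If $\zeta\ge n^{-3/2}\log n$, then $\|\mathscr F_A-\Psi_r\|\le C(\Lambda_r+n^{-3/2})$. Moreover, for $r=1,2$ and $p\in[r+2,r+3]$,
$$\|\mathscr F_A-e_{r,A}\|\le C\Lambda_r\le CL_p\le Cn^{1-p/2+(p/s_1-1)^++(p/s_2-1)^+}.$$

**Proof:** a) We prove a variant of van Zwet's estimate [20] of the characteristic function. By (3.2.1), $\sigma_A^2\asymp n$. We have
$$Q(t)=\frac1{4n}\sum_{i,j}S\Big(\frac{t(e_i-e_j)}{\sigma_A}\Big),\qquad\text{where }S(x)=\frac1{n^2}\sum_{k,l}\sin^2\frac{x(d_k-d_l)}2 .$$
Choose $K_1$ so that Lemma 3.1.2 holds for both sequences. Then $S(x)\ge cx^2$ for $|x|\le1/K_1$.

For larger $x$, take a maximal set of scores with mutual distances at least $\zeta$. The intervals of length $4\zeta$ centered at its points cover the set in (3.2.2), so it has at least $\delta n/4$ points. By Chebyshev's inequality, there is a constant $B$ such that at least $\delta n/8$ of them lie in $[\bar d-B,\bar d+B]$. Call this subset $\mathscr D$. Its existence also shows that $n\zeta\le C$.

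Let $x\ge1/K_1$ and $0<\eta\le1$, and fix $l$. Consider the points $y\in[\bar d-B,\bar d+B]$ for which $x(y-d_l)$ is within $\eta$ of $2\pi\mathbb Z$. They lie in at most $Bx+2$ intervals of length $2\eta/x$. So the number of such points in $\mathscr D$ is at most
$$(Bx+2)\Big(\frac{2\eta}{x\zeta}+1\Big)\le(B+2K_1)\Big(\frac{2\eta}\zeta+x\Big).$$
Take $\eta=c_1n\zeta$ and $x\le c_1n$, with $c_1$ so small that $\eta\le1$ and this number is at most $\delta n/16$. Each of the remaining points of $\mathscr D$ contributes at least $\eta^2/10$ to the sum over $k$. Altogether,
$$S(x)\ge c\min\{x^2,n^2\zeta^2\}\qquad(|x|\le c_1n).$$

Summing over the pairs with $1/K_1\le|e_i-e_j|\le K_1$ gives
$$Q(t)\ge c\min\{t^2,n^3\zeta^2\}\qquad(0\le t\le cn^{3/2}).$$
Lemma 3.1.1 proves a).

b) The last term in a) is now $O(n^{-3/2})$. For $r\le2$, Lemma 1.1.1 c) gives $n^{-3/2}\le C\Lambda_r$. It remains to use Corollary 2.1.3 a), Lemma 1.1.1 d) and
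$$\sum_i|e_i-\bar e|^p\le Cn^{\max\{1,p/s_1\}},\qquad \sum_j|d_j-\bar d|^p\le Cn^{\max\{1,p/s_2\}}.\qquad\square$$

**3.2.4 Remarks**

a) The choices $p=4$ and $p=5$ give (II) without the factors $(\log n)^2$ and $n^\epsilon$.

b) Fractional $p$ can also improve the power of $n$. For $s_1=s_2=7/2$ and $r=1$ we get $n^{-3/4}$, whereas (II) gives $n^{-5/7}(\log n)^2$.

c) By part a), it is enough that $\zeta\ge K_0n^{-3/2}\sqrt{\log n}$ with a sufficiently large constant $K_0$.

### 3.3 A condition for general matrices

Let $K\ge1$. A **$K$-contrast** is a random vector $u\in\mathbb Z^n$ with
$$\sum_iu_i=0,\qquad \sum_i|u_i|\le K,\qquad E|u_i|\le K/n\ \text{ for all }i .$$
Let $m\ge0$. We say that $A$ satisfies **condition $R_m$** with constant $K$ if $\sigma_A^2\le Kn$ and, for every $y\in[n^{-m},1]$, there are independent $K$-contrasts $u,v$ with
$$P\big(y/K\le|u^{\mathsf T}Av|\le Ky\big)\ge1/K .$$

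**3.3.1 Theorem**

Under $R_m$ we have $\sigma_A^2\asymp n$ and
$$Q(t)\ge c\min\{t^2,n\}\qquad\text{for }0\le t\le\sigma_An^m/K. \tag{3.3.2}$$
Consequently, $\|\mathscr F_A-\Psi_r\|\le C(\Lambda_r+n^{-m-1/2})$.

**Proof:** Let $u,v$ be independent $K$-contrasts. Their entries sum to zero, so for all $j,l$,
$$u^{\mathsf T}Av/\sigma_A=\sum_{i,k}u_iv_kb_{ijkl}.$$
The function $|\sin|$ is even and subadditive, and $u_iv_k$ is an integer. With the Cauchy–Schwarz inequality, this gives
$$\sin^2\frac{t\,u^{\mathsf T}Av}{2\sigma_A}\le K^2\sum_{i,k}|u_i||v_k|\sin^2\frac{tb_{ijkl}}2 .$$
Averaging over $j,l$ and taking expectations, we obtain
$$E\sin^2\frac{t\,u^{\mathsf T}Av}{2\sigma_A}\le\frac{4K^4}n\,Q(t). \tag{3.3.3}$$

Let $\theta=t/\sigma_A\in(0,n^m/K]$, and apply $R_m$ with $y=\min\{1,1/(K\theta)\}$. With probability at least $1/K$,
$$\min\{\theta,1\}/K^2\le\theta\,|u^{\mathsf T}Av|\le1 .$$
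So (3.3.3) gives $Q(t)\ge cn\min\{t^2/\sigma_A^2,1\}$. Since $\sigma_A^2\le Kn$, this implies (3.3.2). For small $t$, comparison with $Q(t)\le t^2/4$ shows that $\sigma_A^2\ge cn$. The last assertion follows from Lemma 3.1.1 with $t_1=\sigma_An^m/K$. $\square$

### 3.4 Smooth kernels, exact scores and approximating scores

Let $U_{j:n}$ be the $j$th order statistic of $n$ independent uniform variables on $(0,1)$. For a function $J$ on $(0,1)$, the **exact scores** are $d_j=EJ(U_{j:n})$, and the **approximating scores** are $d_j=J(j/(n+1))$.

**3.4.1 Theorem**

Let $p,q\in\mathbb N$.

a) Let $a_{ij}=f\big(\frac i{n+1},\frac j{n+1}\big)$ with $\sup_nn^{-2}\sum|a_{ij}|^{r+3}<\infty$. Suppose that $f$ is of class $C^{p+q}$ near some point of $(0,1)^2$ at which $\partial_x^p\partial_y^qf\ne0$. Then
$$\|\mathscr F_A-\Psi_r\|=O\big(n^{-(r+1)/2}+n^{-p-q-1/2}\big).$$

b) Let $a_{ij}=e_id_j$, where $(e_i)$ satisfies $M_{r+3}$ with a constant independent of $n$. Let $(d_j)$ be exact scores with $\int_0^1|J|^{r+3}<\infty$, or approximating scores with $\sup_nn^{-1}\sum|d_j|^{r+3}<\infty$. Suppose that $J$ is of class $C^q$ near some $x_0\in(0,1)$ with $J^{(q)}(x_0)\ne0$. Then
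$$\|\mathscr F_A-\Psi_r\|=O\big(n^{-(r+1)/2}+n^{-q-1/2}\big).$$

**Proof:** For exact scores, Jensen's inequality gives $n^{-1}\sum|d_j|^{r+3}\le\int|J|^{r+3}$. So in all cases $\sum|\breve a_{ij}|^{r+3}\le Cn^2$, and hence $\sigma_A^2\le Cn$. We verify $R_m$, with $m=p+q$ in a) and $m=q$ in b). Theorem 3.3.1 then gives $\sigma_A^2\asymp n$, so that $\Lambda_r\le L_{r+3}\le Cn^{-(r+1)/2}$, and the assertions follow.

*The contrasts.* Take a block of at least $\delta n$ consecutive indices, where $\delta>0$ is fixed. Given $y\in[n^{-m},1]$, put
$$h=\big\lceil\delta ny^{1/m}/(4m)\big\rceil .$$
Then $(h/n)^m\asymp y$, and $h\le\delta n/(2m)$ for large $n$. Let $I$ be uniform on the first half of the block, and let $\mathbf 1_i$ be the $i$th unit vector. For $1\le k\le m$, the vector
$$\sum_{\nu=0}^k(-1)^{k-\nu}\binom k\nu\mathbf 1_{I+\nu h} \tag{3.4.2}$$
is a contrast supported in the block, with a constant depending only on $m$ and $\delta$. It forms the $k$th difference with step $h$. By (0.1.1), this is a sum of $h^k$ differences of order $k$ with step $1$.

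*Part a).* Choose a closed square on which $\partial_x^p\partial_y^qf$ is continuous and does not vanish. It determines a block of rows and a block of columns. On these blocks, the mixed differences of $a_{ij}$ of order $(p,q)$ with step $1$ have constant sign and absolute value $\asymp n^{-m}$. Take independent contrasts $u,v$ of the form (3.4.2), with $k=p$ and $k=q$ respectively. Then $|u^{\mathsf T}Av|\asymp(h/n)^m\asymp y$.

*Part b).* We claim that, for a small $\delta>0$,
$$n^q\Delta_1^qd_j=J^{(q)}(j/n)+o(1)\qquad\text{uniformly for }|j/n-x_0|\le\delta . \tag{3.4.3}$$
For approximating scores this is clear.

For exact scores, choose a smooth $\chi$ with values in $[0,1]$ that equals $1$ on $[x_0-2\delta,x_0+2\delta]$. Let its support be a compact subset of the neighborhood on which $J$ is $C^q$. The density of $U_{j:n}$ is
$$f_{j:n}(x)=n\binom{n-1}{j-1}x^{j-1}(1-x)^{n-j}.$$
By Hoeffding's inequality for the binomial law, it is at most $ne^{-cn}$ when $|x-x_0|\ge2\delta$ and $|j/n-x_0|\le\frac32\delta$. So $(1-\chi)J$ contributes only $O(ne^{-cn})$ to $\Delta_1^qd_j$.

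For $g=\chi J$, use the identity $f'_{j+1:n+1}=(n+1)(f_{j:n}-f_{j+1:n})$ and integrate by parts $q$ times. This gives
$$\Delta_1^q\,Eg(U_{j:n})=\frac{Eg^{(q)}(U_{j+q:n+q})}{(n+1)\cdots(n+q)},$$
where the difference acts on $j$. The function $g^{(q)}$ is uniformly continuous, and $U_{j+q:n+q}$ has mean $j/n+O(1/n)$ and variance $O(1/n)$. So (3.4.3) follows.

After decreasing $\delta$, the differences in (3.4.3) have constant sign and are bounded away from $0$ and $\infty$. Take $v$ of the form (3.4.2) with $k=q$. Take $u=\mathbf 1_{I_1}-\mathbf 1_{I_2}$, with $I_1,I_2$ uniform on $[n]$ and $I_1,I_2,v$ independent. Then $|u^{\mathsf T}Av|\asymp|e_{I_1}-e_{I_2}|\,y$, and Lemma 3.1.2 gives $R_q$. $\square$

**3.4.4 Remarks**

a) If $J\in C^\infty(0,1)$ is not a polynomial, then $q$ can be taken arbitrarily large. Under the moment conditions, the remainder is then $O(n^{-(r+1)/2})$ for **every** $r$. This covers the van der Waerden and normal scores ($J=\Phi^{-1}$) and the Savage scores ($J(x)=-\log(1-x)$).

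b) The term $n^{-p-q-1/2}$ is sharp. For $f(x,y)=x^py^q$, the variable $(n+1)^{p+q}T_A$ is an integer. So $\mathscr T_A$ takes $O(n^{p+q+1/2})$ values in $[-2,2]$, and this interval has probability at least $3/4$. Hence $\mathscr F_A$ has a jump of size at least $cn^{-p-q-1/2}$, and no continuous function approximates it to a smaller order. In particular, for Spearman's statistic ($p=q=1$),
$$\|\mathscr F_A-\Psi_4\|\asymp n^{-5/2}.$$
The same argument, applied to two-sample statistics with the approximating scores of $J(x)=x^q$, shows that the term $n^{-q-1/2}$ is sharp. The case $q=1$ shows this for the term $n^{-3/2}$ in (IV).

c) The term $n^{-(r+1)/2}$ is also sharp. For $f(x,y)=e^{x+y}$ we have $\kappa_3\asymp n^{-1/2}$, because $e^U$ has nonzero skewness for uniform $U$. The leading coefficient of $P_{r+1}$ is $(\kappa_3/6)^{r+1}/(r+1)!$. By equivalence of norms in finite dimensions, $\|\Psi_{r+1}-\Psi_r\|\ge cn^{-(r+1)/2}$. On the other hand, $\|\mathscr F_A-\Psi_{r+1}\|=O(n^{-(r+2)/2})$ by Theorem 3.4.1. Hence
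$$\|\mathscr F_A-\Psi_r\|\asymp n^{-(r+1)/2}\asymp\Lambda_r .$$

For Spearman's statistic, the jumps are the only obstruction to further terms: its point probabilities have expansions of every order.

**3.4.5 Corollary**

Let $V=\sum_ii\,\pi(i)$ have mean $\mu_n$ and standard deviation $s_n$. For every $r$,
$$\sup_{k\in\mathbb Z}\Big|s_nP(V=k)-\Psi_r'\Big(\frac{k-\mu_n}{s_n}\Big)\Big|=O\big(n^{-(r+1)/2}\big).$$

**Proof:** Take $f(x,y)=xy$, so that $s_n=(n+1)^2\sigma_A\asymp n^{5/2}$ and $t_0\asymp\sqrt n$. Condition $R_2$ and (3.3.2) give $Q(t)\ge cn$ for $t_0\le t\le c_1s_n$, with some $c_1>0$.

Independent contrasts (3.4.2) with $k=h=1$ satisfy $u^{\mathsf T}Av/\sigma_A=1/s_n$. So (3.3.3) gives $Q(t)\ge cn$ for $c_1s_n\le t\le\pi s_n$ as well.

With $x=(k-\mu_n)/s_n$, we have
$$s_nP(V=k)=\frac1{2\pi}\int_{|t|\le\pi s_n}e^{-\mathrm itx}\varphi(t)\,dt,\qquad \Psi_r'(x)=\frac1{2\pi}\int_{\mathbb R}e^{-\mathrm itx}\psi_r(t)\,dt .$$
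By Proposition 2.4.2, the range $|t|\le t_0$ contributes $O(\Lambda_r)=O(n^{-(r+1)/2})$ to the difference. By Lemma 1.2.2 a) and (2.4.1), the rest contributes $O(s_ne^{-cn})$. $\square$

## References

[1] P. J. Bickel and J. Robinson, Edgeworth expansions and smoothness. *Ann. Probab.* 10 (1982), 500–503.

[2] P. J. Bickel and W. R. van Zwet, Asymptotic expansions for the power of distribution free tests in the two-sample problem. *Ann. Statist.* 6 (1978), 937–1004.

[3] E. Bolthausen, An estimate of the remainder in a combinatorial central limit theorem. *Z. Wahrsch. Verw. Gebiete* 66 (1984), 379–386.

[4] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*. Springer, 1993.

[5] R. J. M. M. Does, An Edgeworth expansion for simple linear rank statistics under the null-hypothesis. *Ann. Statist.* 11 (1983), 607–624.

[6] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

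[7] V. Féray, Weighted dependency graphs. *Electron. J. Probab.* 23 (2018).

[8] A. N. Frolov, Bounds of the remainder in a combinatorial central limit theorem. arXiv:1405.1670.

[9] W. Hoeffding, A combinatorial central limit theorem. *Ann. Math. Statist.* 22 (1951), 558–566.

[10] H.-L. Liu, S.-H. Liu and D. Lu, Refined Cramér-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.

[11] S. M. Mirakhmedov, S. R. Jammalamadaka and I. B. Mohamed, On Edgeworth expansions in generalized urn models. *J. Theoret. Probab.* 27 (2014), 725–753.

[12] H. H. Nguyen, T. Tran and V. H. Vu, Anti-concentration and Graham's rearrangement problem in finite abelian groups. arXiv:2610.40712.

[13] V. V. Petrov, *Sums of Independent Random Variables*. Springer, 1975.

[14] J. Robinson, An asymptotic expansion for samples from a finite population. *Ann. Statist.* 6 (1978), 1005–1011.

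[15] B. Roos, New inequalities for permanents and hafnians and some generalizations. arXiv:1906.06176.

[16] B. Roos, On the accuracy in a combinatorial central limit theorem: the characteristic function method. *Theory Probab. Appl.* 67 (2022); arXiv:2004.11739.

[17] W. Schneller, *Edgeworth Expansions for Linear Rank Statistics Using Stein's Method*. Updated translation of the 1987 thesis, arXiv:2511.12187.

[18] W. Schneller, Edgeworth expansions for linear rank statistics. *Ann. Statist.* 17 (1989), 1103–1123. Consolidated version including the 2026 erratum: arXiv:2607.05284.

[19] A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25 (1980), 790–809.

[20] W. R. van Zwet, On the Edgeworth expansion for the simple linear rank statistic. In *Nonparametric Statistical Inference*, Colloq. Math. Soc. János Bolyai 32, North-Holland, 1982, 889–909.
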